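\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{disc}[thm]{Discussion}
\newtheorem{note}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\newtheorem{axioms}[thm]{Axioms}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Closures from Big C-M Modules and Algebras]
{The Closure Operations That Come from \\ Big Cohen-Macaulay Modules and Algebras}
\author{Claude}
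\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any Noetherian local ring, a closure operation satisfies Dietz's axioms
if and only if it equals the closure defined by a balanced big Cohen-Macaulay
module. In equal characteristic zero and in mixed characteristic, and in each
dimension at least three, we construct complete local domains that have no
largest big Cohen-Macaulay algebra closure. We also show that in odd
characteristic the Algebra Axiom does not characterize the closures defined
by big Cohen-Macaulay algebras.
\end{abstract}

\maketitle

Dietz \cite{D2} gave seven axioms for a closure operation over a complete
local domain and proved that some operation satisfies them exactly when the
ring has a balanced big Cohen-Macaulay module. Such operations are now called
\textit{Dietz closures}. Since Andr\'e's work \cite{A}, big Cohen-Macaulay
algebras are known to exist in all characteristics, so the remaining question
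is which operations the axioms describe. The best earlier answer that we know
is due to R.G.\ \cite[Theorem 5.1]{RG1}: over a local domain, each Dietz
closure is \emph{contained in} the closure $\natural_B$ defined by some big
Cohen-Macaulay module $B$. (See also the comments following
\cite[Proposition 1.4]{D3}.)

We first show that each Dietz closure is \emph{equal to} some $\natural_B$,
and that this holds over every Noetherian local ring
(Theorem~\ref{main}). The module is built from the modifications used in
\cite{Ho1}, \cite{D2}, and \cite{RG1}. What we add is a description of
phantom extensions by tensor products, which gives the missing containment
and needs no hypothesis on the ring.

One would next like a largest such closure, at least among those defined by
algebras, to take the place of tight closure. Over a complete local domain of
characteristic $p$, tight closure is the largest one
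\cite[Theorem 11.1]{Ho2}, and any two big Cohen-Macaulay algebras map to a
third \cite[Theorem 8.4]{D1}. Results of the latter kind are known in the
other characteristics for algebras coming from ultraproducts \cite{DR} and
for perfectoid algebras \cite[Theorem 4.9]{MS}. Whether there is a largest big
Cohen-Macaulay module closure was asked in \cite{RG1}. We show that in equal
characteristic zero and in every mixed characteristic, in each dimension at
least three, there is a complete local domain with finitely many big
Cohen-Macaulay \emph{algebra} closures that lie in no common Dietz closure
(Theorem~\ref{nolargest}). Both restrictions, on the characteristic and on
the dimension, are necessary.

The algebras are obtained by forcing a relation modeled on Roberts' example
in solid closure \cite{Ro}. They also give a rational singularity over
$\mathbb{C}$ that is not BCM-rational, two big Cohen-Macaulay algebras that
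map to no third, and a big Cohen-Macaulay algebra in mixed characteristic that
maps to no perfectoid one.

In the last section we consider the Algebra Axiom of \cite{RG2}. We show that
in odd characteristic a Dietz closure can satisfy it and yet lie in no big
Cohen-Macaulay algebra closure (Theorem~\ref{algax}). We do not obtain an
axiomatic description of the algebra closures.

\section{The Axioms over an Arbitrary Local Ring}

The base ring $R$ is always Noetherian. For $(R,\m)$ local, an $R$-module $B$
is \textit{big Cohen-Macaulay} if $\m B\neq B$ and every system of parameters
is a regular sequence on $B$; thus the term includes ``balanced.'' Algebras
are commutative. We use two standard facts.
\begin{itemize}
\item If one system of parameters is a regular sequence on $B$ and
$\m B\ne B$, then the $\m$-adic completion of $B$ is big Cohen-Macaulay
\cite[Corollary 8.5.3]{BH}.
\item A big Cohen-Macaulay module over a regular local ring is faithfully flat
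\cite[(6.7)]{HH2}.
\end{itemize}

\begin{axioms}[\cite{D2}]\label{axioms}
Let $\natural$ assign a subset $N^\natural_M\subseteq M$ to each inclusion
$N\subseteq M$ of finitely generated $R$-modules. It is a \textit{closure
operation} if it has the following properties.
\begin{enumerate}
\item $N^\natural_M$ is a submodule, and $N\subseteq N^\natural_M$.
\item $(N^\natural_M)^\natural_M=N^\natural_M$.
\item $N^\natural_M\subseteq (N')^\natural_M$ for $N\subseteq N'\subseteq M$.
\item $f(N^\natural_M)\subseteq f(N)^\natural_W$ for each map $f:M\to W$ of
finitely generated modules.
\item $0^\natural_{M/N}=0$ whenever $N^\natural_M=N$.
\end{enumerate}
It is a \textit{Dietz closure} if $(R,\m)$ is local and, in addition:
\begin{enumerate}\setcounter{enumi}{5}
\item $\m^\natural_R=\m$.
\item We have $(Rv)^\natural_M\cap\ker f\subseteq (Jv)^\natural_M$ whenever
$x_1,\ldots,x_{k+1}$ is part of a system of parameters ($k\geq 0$),
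$J=(x_1,\ldots,x_k)$, and $f:M\to R/J$ is a surjection with
$f(v)=x_{k+1}+J$.
\end{enumerate}
\end{axioms}

The condition $0^\natural_R=0$, which is part of Axiom~(6) in \cite{D2},
follows from the others when $R$ is a domain \cite[Lemma 1.3(e)]{D3}. For
general $R$ it must be omitted. The next lemma is contained in
\cite[Lemmas 1.2 and 1.3]{D2}.

\begin{lemma}\label{basic}
Let $\natural$ be a closure operation.
\begin{enumerate}
\item[(a)] $u\in N^\natural_M$ if and only if $u+N\in 0^\natural_{M/N}$.
\item[(b)] If Axiom~\textup{(7)} holds, then it holds for maps $f$ that are
not surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Axiom~(4) to $M\to M/N$ and to $M/N\to M/N^\natural_M$, noting
that $0$ is closed in the last module by Axioms~(2) and (5). For (b), extend
$f$ to a surjection $M\oplus R\to R/J$, and apply Axiom~(4) to the inclusion
$M\to M\oplus R$ and to the projection back to $M$.
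\end{proof}

For any $R$-module $B$, let $\natural_B$ be the operation for which $u$ is in
the closure of $N$ in $M$ when
$$b\otimes u\in\im(B\otimes N\to B\otimes M)\quad\text{for all } b\in B.$$
For an ideal $I$, this says that $u$ is in the closure of $I$ exactly when
$uB\subseteq IB$.

\begin{prop}[{\cite[Theorem 4.2]{D2}}]\label{easy}
The operation $\natural_B$ is a closure operation. If $R$ is local and $B$ is
big Cohen-Macaulay, then it is a Dietz closure.
\end{prop}
\begin{proof}
The argument of \cite{D2} applies to any $R$. Axioms~(1)--(5) follow from right
exactness of $B\otimes-$, and Axiom~(6) from $\m B\neq B$. In the setting of
Axiom~(7), let $u\in\ker f$ be in the closure of $Rv$, and write
$b\otimes u=c\otimes v$. Applying $f$ gives $x_{k+1}c\in JB$. Hence $c\in JB$,
and $b\otimes u$ comes from $B\otimes Jv$.
\end{proof}

\section{Phantom Pointed Modules}

Fix a closure operation $\natural$, and let $\cC$ be the class of finitely
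generated modules $M$ with $0^\natural_M=0$. A \textit{pointed module} is a
pair $(P,e)$ with $e\in P$. A map is \textit{pointed} if it preserves the
chosen elements.

\begin{defn}
A pointed module $(P,e)$, not necessarily finitely generated, is
\textit{phantom} if the map $M\to P\otimes M$, $u\mapsto e\otimes u$, is
injective for every $M\in\cC$.
\end{defn}

Since $M/0^\natural_M\in\cC$, it is equivalent to require that
$e\otimes u=0$ imply $u\in 0^\natural_M$ for every finitely generated $M$.
Direct limits of phantom modules along pointed maps are phantom, as is any
module with a pointed map to a phantom module.

\begin{disc}\label{dual}
We recall the elementary duality for linear systems; see
\cite[Section 1.3]{P}. Let $(P,e)$ be finitely generated. Choose generators
$e_0=e,e_1,\ldots,e_n$, possibly redundant, and a matrix whose $m$ columns
generate the relations among them. Call its rows $b_0,\ldots,b_n\in R^m$.
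Tensoring this presentation with a module $W$ shows that, for $v_i\in W$,
\begin{equation}\tag{$*$}
\sum_i e_i\otimes v_i=0\iff
\text{some $h:R^m\to W$ has $h(b_i)=v_i$ for all $i$.}
\end{equation}
Put $P^\dagger=R^m/(Rb_1+\cdots+Rb_n)$, and let $e^\dagger$ be the class of
$b_0$. For $v\in W$ we have:
\begin{enumerate}
\item[(A)] $e\otimes v=0$ if and only if there is a pointed map
$(P^\dagger,e^\dagger)\to(W,v)$.
\item[(B)] $e^\dagger\otimes v=0$ if and only if there is a pointed map
$(P,e)\to(W,v)$.
\end{enumerate}
Statement (A) is a case of $(*)$. For (B), both sides say that
$b_0\otimes v+\sum_{i\geq1}b_i\otimes v_i=0$ in $R^m\otimes W$ for some
$v_i\in W$. In particular, $e\otimes e^\dagger=0$.
\end{disc}

\begin{lemma}\label{crit}
Let $(P,e)$ be finitely generated.
\begin{enumerate}
\item[(a)] $(P,e)$ is phantom if and only if
$e^\dagger\in 0^\natural_{P^\dagger}$, that is,
$b_0\in(Rb_1+\cdots+Rb_n)^\natural_{R^m}$.
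\item[(b)] If $e\in0^\natural_P$, then $(P^\dagger,e^\dagger)$ is phantom.
\item[(c)] If $\natural=\natural_B$, then $(P,e)$ is phantom if and only if
there is a pointed map $(P,e)\to(B,b)$ for every $b\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(P,e)$ is phantom, then $e\otimes e^\dagger=0$ gives
$e^\dagger\in0^\natural_{P^\dagger}$. The converse follows from (A) and
Axiom~(4). Likewise (b) follows from (B) and Axiom~(4). Part (c) follows from
(a) and (B).
\end{proof}

By part (a) and \cite[Lemma 2.10]{D2}, when $P$ is finitely generated and
$R\to P$, $1\mapsto e$, is injective, our notion agrees with the phantom
extensions of \cite{D2}. These in turn generalize those of \cite{HH3}.

We now show that two kinds of modification preserve phantom modules. The first
is a coordinate-free form of the containment modifications of \cite{RG1}.

\begin{lemma}\label{glue}
Let $(P,e)$ and $(Q,q)$ be phantom, and let $z\in P$. Then
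$P'=(P\oplus Q)/R(z,-q)$, pointed by the image of $e$, is phantom.
\end{lemma}
\begin{proof}
Let $u\in M\in\cC$ with $e\otimes u=0$ in $P'\otimes M$. Then some $v\in M$
satisfies $e\otimes u=z\otimes v$ in $P\otimes M$ and $q\otimes v=0$ in
$Q\otimes M$. As $Q$ is phantom, $v=0$. As $P$ is phantom, $u=0$.
\end{proof}

The second extends the main step of \cite[Section 3]{D2}.

\begin{lemma}\label{param}
Assume that $R$ is local and Axiom~\textup{(7)} holds. Let $(P,e)$ be phantom,
and suppose that $x_{k+1}z=x_1z_1+\cdots+x_kz_k$ in $P$, where
$x_1,\ldots,x_{k+1}$ is part of a system of parameters. Then
$$P'=(P\oplus R^k)/R(z,-x_1,\ldots,-x_k),$$
pointed by the image of $e$, is phantom.
\end{lemma}
\begin{proof}
The module $P'$ is the direct limit of the corresponding modifications of the
finitely generated submodules of $P$ containing $e,z,z_1,\ldots,z_k$. So we may
assume that $P$ is finitely generated. In Discussion~\ref{dual}, choose
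generators beginning with $e,z,z_1,\ldots,z_k$, and take the given relation as
the first column of the matrix.

Let $J=(x_1,\ldots,x_k)$ and $L=R^m/(Rb_2+\cdots+Rb_n)$. Taking first
coordinates defines $f:L\to R/J$ with $f(b_0)=0$ and $f(b_1)=x_{k+1}+J$. By
Lemma~\ref{crit}(a), $b_0\in(Rb_1)^\natural_L$. Lemma~\ref{basic}(b) then gives
$b_0\in(Jb_1)^\natural_L$.

Now let $u\in M\in\cC$ with $e\otimes u=0$ in $P'\otimes M$. Then
$e\otimes u=z\otimes v$ in $P\otimes M$ for some $v\in M$ with $Jv=0$. By $(*)$
there is a map $L\to M$ sending $b_0$ to $u$ and $b_1$ to $-v$. Therefore
$u\in(Jv)^\natural_M=0^\natural_M=0$.
\end{proof}

\section{Every Dietz Closure Is a Big Cohen-Macaulay Module Closure}

\begin{disc}\label{constr}
Fix a set of representatives $(Q,q)$ for the finitely generated phantom
modules. Given a phantom module $(P,e)$, well-order the pairs consisting of an
element $z\in P$ and one of these representatives. If $\natural$ is a Dietz
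closure, include in the list all relations in $P$ of the kind in
Lemma~\ref{param}. Perform the corresponding modifications one after another,
on the images of these data, and take direct limits at limit ordinals. By
Lemmas~\ref{glue} and \ref{param}, the result $\Phi(P)$ is phantom. Set
$$(B,e)=\varinjlim\big((R,1)\to\Phi(R)\to\Phi(\Phi(R))\to\cdots\big).$$
Each element of $B$, and each relation in $B$, comes from one of the terms.
Hence:
\begin{enumerate}
\item[(i)] $(B,e)$ is phantom.
\item[(ii)] Every finitely generated phantom module has a pointed map to
$(B,b)$, for every $b\in B$.
\item[(iii)] If $\natural$ is a Dietz closure, then
$(x_1,\ldots,x_k)B:_Bx_{k+1}=(x_1,\ldots,x_k)B$ whenever $x_1,\ldots,x_{k+1}$
is part of a system of parameters.
\end{enumerate}
\end{disc}

\begin{thm}\label{main}
Over a Noetherian ring, the closure operations are exactly the operations
$\natural_B$ for $R$-modules $B$. Over a Noetherian local ring, the Dietz
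closures are exactly the operations $\natural_B$ for big Cohen-Macaulay
modules $B$.
\end{thm}
\begin{proof}
In both statements, one direction is Proposition~\ref{easy}. Given $\natural$,
construct $B$ as above. By Lemma~\ref{basic}(a), it suffices to compare the
closures of $0$ in a finitely generated module $M$.

If $u\in0^{\natural_B}_M$, then $e\otimes u=0$, and (i) gives
$u\in0^\natural_M$. Conversely, let $u\in0^\natural_M$. By
Lemma~\ref{crit}(b), $(M^\dagger,u^\dagger)$ is phantom, so by (ii) it has a
pointed map to $(B,b)$ for each $b$. Since $u^\dagger\otimes u=0$, we get
$b\otimes u=0$ for each $b$. Thus $\natural=\natural_B$.

If $\natural$ is a Dietz closure, then $R/\m\in\cC$ by Axioms~(5) and (6), and
so (i) gives $e\notin\m B$. Together with (iii), this shows that $B$ is big
Cohen-Macaulay.
\end{proof}

Every property of big Cohen-Macaulay module closures therefore follows from
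the axioms. For example, over a local domain every Dietz closure has both
strong colon-capturing properties of \cite[Section 3.1]{RG1}, and the smallest
Dietz closure and the smallest big Cohen-Macaulay module closure of
\cite[Section 4]{RG1} coincide. Also, the Dietz closures obtained from lim
Cohen-Macaulay sequences in \cite[Section 9]{BHM} are each defined by a single
big Cohen-Macaulay module.

\section{Big Cohen-Macaulay Algebras from Blowups}

We now construct algebras that satisfy a prescribed relation. The use of
affine bundles to study forcing equations goes back to Brenner \cite{Br}.

\begin{note}\label{neg}
Let $(D,\n)$ be a Cohen-Macaulay local ring of dimension three, and let $Y$ be
the blowup of an $\n$-primary ideal $I$. Let $E$ be the exceptional divisor, so
that $\cO(1)=I\cO_Y=\cO(-E)$. The complement $U=Y\setminus E$ is the punctured
spectrum of $D$. Call a quasi-coherent sheaf $\cH$ on $Y$ \textit{negative} if
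it is flat over $\cO_Y$ and
$$H^i(E,\cH(-j)|_E)=0\quad\text{for } i=0,1 \text{ and all } j\geq1.$$
Negative sheaves are closed under extensions, direct sums, and direct limits.
The kernel of a surjection between negative sheaves is negative.
\end{note}

\begin{lemma}\label{sections}
Let $\cH$ be negative with $H^1(Y,\cH)=0$, and suppose that some global section
of $\cH$ has nonzero restriction to $E$. Then $B=H^0(Y,\cH)$ is a big
Cohen-Macaulay $D$-module.
\end{lemma}
\begin{proof}
We have $H^i(U,\cH)=\varinjlim_j H^i(Y,\cH(-j))$, with transition maps from the
exact sequences
\begin{equation}\tag{$**$}
0\to\cH(1-j)\to\cH(-j)\to\cH(-j)|_E\to0\qquad(j\geq1).
\end{equation}
By negativity these maps are isomorphisms for $i\leq 1$. Thus $B=H^0(U,\cH)$
and $H^1(U,\cH)=0$.

Let $y_1,y_2,y_3$ be a system of parameters. Over $U$ the sheaf $\cH$ is
$D$-flat, so $y_1$ is injective on $\cH$, $y_2$ is injective on $\cH/y_1\cH$,
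and $y_3$ is bijective on $\cH/(y_1,y_2)\cH$. The vanishing of $H^1(U,\cH)$
gives $B/y_1B=H^0(U,\cH/y_1\cH)$. It follows that $B/(y_1,y_2)B$ embeds in
$H^0(U,\cH/(y_1,y_2)\cH)$. So each $y_i$ is a nonzerodivisor on $B$ modulo the
preceding ones. Finally, sections in $IB$ vanish on $E$. Hence $IB\neq B$, and
so $\n B\neq B$.
\end{proof}

\begin{lemma}\label{kill}
Let $\cA$ be a negative sheaf of $\cO_Y$-algebras with $\cA|_E\neq0$. Then
$H^0(Y,\cA)$ maps to a big Cohen-Macaulay $D$-algebra.
\end{lemma}
\begin{proof}
Fix a finite affine cover $\{U_i\}$ of $Y$, and choose \v{C}ech cocycles
$(\xi^\lambda_{ij})$ representing all classes in $H^1(Y,\cA)$. Glue the
polynomial algebras $\cA|_{U_i}[T^\lambda_i:\text{all }\lambda]$ by setting
$T^\lambda_i-T^\lambda_j=\xi^\lambda_{ij}$. Call the result $\cA'$. The map
$H^1(Y,\cA)\to H^1(Y,\cA')$ is zero, and $\cA'|_E\neq0$. The filtration of
$\cA'$ by degree has quotients that are direct sums of copies of $\cA$, so
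$\cA'$ is negative. The direct limit of $\cA\to\cA'\to\cA''\to\cdots$, with the
section $1$, satisfies the hypotheses of Lemma~\ref{sections}.
\end{proof}

\begin{disc}\label{bundles}
Now let $D=A$ be regular, and let $I=(x_1,x_2,x_3)$ be a parameter ideal. Then
$E=\PP^2_{A/I}$, and $\cO(-j)$ is negative for $j\geq0$. Put $F=\cO(-1)^3$. The
Koszul complex of $x_1,x_2,x_3$ gives exact sequences of vector bundles
$$0\to\cO(-2)\to F\to G\to0,\qquad 0\to G\to\cO^3\to\cO(1)\to0,$$
with $\det G=\cO(-1)$.

Write $\Gamma^N(\mathcal V)=(\Sym^N\mathcal V^\vee)^\vee$ for the divided
powers of a bundle. If $s,t',t''$ is a local basis of $F$ with $s$ generating
$\cO(-2)$, then $\Gamma^N(F)$ has the local basis
$$s^{[m]}(t')^{[\beta]}(t'')^{[\gamma]},\qquad m+\beta+\gamma=N.$$
The quotient by the terms with $m\geq1$ is $\Gamma^N(G)$. Let $F_N$ be the
quotient by the terms with $m\geq2$. For $N\ge1$, its dual is the image of the
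multiplication map $\Sym^{N-1}(G^\vee)\otimes F^\vee\to\Sym^N(F^\vee)$.
\end{disc}

\begin{lemma}\label{vanish}
The bundles $\Gamma^N(G)(-1)$ and $F_N$ are negative for all $N\geq0$.
\end{lemma}
\begin{proof}
The case $N=0$ is clear. For $N\geq1$, the sequence
$$0\to\Sym^{N-1}(\cO^3)(-1)\to\Sym^N(\cO^3)\to\Sym^N(G^\vee)\to0$$
is exact. Dualizing and twisting shows that $\Gamma^N(G)(-1)$ is the kernel of
a surjection from a sum of copies of $\cO(-1)$ to a sum of copies of $\cO$. So
it is negative.

The kernel of $\Sym^{N-1}(G^\vee)\otimes F^\vee\to F_N^\vee$ equals the kernel
of $\Sym^{N-1}(G^\vee)\otimes G^\vee\to\Sym^N(G^\vee)$. As $G$ has rank two,
this is $\Sym^{N-2}(G^\vee)\otimes\det G^\vee$, where $\Sym^{-1}=0$. Dualizing
gives
$$0\to F_N\to\Gamma^{N-1}(G)(-1)^3\to\Gamma^{N-2}(G)(-1)\to0,$$
so $F_N$ is negative too.
\end{proof}

\begin{note}\label{pi}
Suppose that the fraction field $K$ of $A$ has characteristic zero. Put
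$\pi=1$ if $A/\n$ has characteristic zero, $\pi=p$ if it has odd characteristic
$p$, and $\pi=4$ if it has characteristic two. For $m\geq1$ we have
$v_p(m!)\leq(m-1)/(p-1)$ and $\lfloor2m/3\rfloor\geq2(m-1)/3$. Therefore
$$\pi^{\lfloor 2m/3\rfloor}/m!\in A\quad\text{for all } m\geq0.$$
\end{note}

\begin{thm}\label{force}
Let $A$ be a three-dimensional regular local ring whose fraction field has
characteristic zero. Let $I$ be a parameter ideal, let $g\in\pi I^3$, and let
$r\geq0$. Then
$$R=A[[\tau_1,\ldots,\tau_r]][w]/(w^3-g)$$
has a big Cohen-Macaulay algebra $B$ with $w^2\in IB$.
\end{thm}
\begin{proof}
Write $I=(x_1,x_2,x_3)$ and
$$T=K[w,a_1,a_2,a_3]/(w^3-g,\ w^2-x_1a_1-x_2a_2-x_3a_3).$$
This is a polynomial ring over $K[w]/(w^3-g)$ in any two of the $a_j$. For
$t\in T$, write $t^{[m]}=t^m/m!$.

On the chart $U_i=\operatorname{Spec}A_i$ of $Y$, where $A_i=A[I/x_i]$, put
$\omega=w/x_i$ and $t_j=a_j/x_i$. Let $\cA_n(U_i)$ be the $A_i$-submodule of
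$T$ spanned by the elements
$$\omega^h\,t_1^{[\alpha_1]}t_2^{[\alpha_2]}t_3^{[\alpha_3]},\qquad
h+2(\alpha_1+\alpha_2+\alpha_3)\leq n.$$
A change of chart multiplies $\omega$ and the $t_j$ by a unit. So these modules
define coherent sheaves $\cA_n$, whose union $\cA$ is a sheaf of algebras.

Put $s=\sum_j(x_j/x_i)t_j$, and let $t',t''$ be the two $t_j$ with $j\neq i$.
The triples $s,t',t''$ and $t_1,t_2,t_3$ differ by an invertible matrix over
$A_i$. Thus $\cA_n(U_i)$ is also spanned by the elements
$$\omega^h\,s^{[m]}(t')^{[\beta]}(t'')^{[\gamma]},\qquad
h+2(m+\beta+\gamma)\leq n.$$
In $T$ we have $s=\omega^2$ and $\omega^3\in\pi A_i$. By Notation~\ref{pi},
$$\omega^hs^{[m]}=\omega^{h+2m}/m!\in A_i\,\omega^\epsilon,$$
where $\epsilon\in\{0,1,2\}$ is the remainder of $h+2m$ modulo $3$. Consequently
the spanning elements with $h+2m\geq3$ lie in $\cA_{n-1}$. It also follows that
$\cA_n(U_i)$ is free, with basis
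$$\omega^\epsilon(t')^{[\beta]}(t'')^{[\gamma]},\qquad
0\leq\epsilon\leq2,\quad \epsilon+2(\beta+\gamma)\leq n.$$

View $t_1,t_2,t_3$ as the images of the standard local basis of $F$, and
$\omega$ as the image of the local basis $1/x_i$ of $\cO(-1)$. We obtain maps
$$\Gamma^N(F)\to\cA_{2N}/\cA_{2N-1},\qquad
\Gamma^N(F)(-1)\to\cA_{2N+1}/\cA_{2N}.$$
The first kills the basis elements with $m\geq2$, and the second kills those
with $m\geq1$. Each sends the remaining basis elements to a basis of its
target. Hence the two quotients are $F_N$ and $\Gamma^N(G)(-1)$. By
Lemma~\ref{vanish}, $\cA$ is negative, and clearly $\cA|_E\neq0$.

The elements $w=x_i\omega$ and $a_j=x_it_j$ are global sections of $\cA$.
Lemma~\ref{kill} now gives a big Cohen-Macaulay $A$-algebra $B_0$ that is an
algebra over $A[w]/(w^3-g)$ and has $w^2\in IB_0$. The system of parameters
$\tau_1,\ldots,\tau_r,x_1,x_2,x_3$ of $R$ is a regular sequence on the
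$R$-algebra $B_0[[\tau_1,\ldots,\tau_r]]$. Take $B$ to be its completion at the
maximal ideal of $R$.
\end{proof}

\section{There Need Not Be a Largest Closure}

We begin with the known cases in which a largest algebra closure exists.

\begin{disc}\label{known}
Let $R$ be a complete local domain. In characteristic $p$, tight closure is the
largest big Cohen-Macaulay algebra closure, by \cite[Theorem 11.1]{Ho2} and
\cite[Section 8]{D1}.

In dimension at most two there is a largest one in every characteristic, by
the following argument from the theory of solid closure. Choose a set of big
Cohen-Macaulay algebras realizing all such closures. Each finite tensor product
$T$ of them has a nonzero $R$-linear map to $R$ \cite[Section 2]{Ho2}. If $x,y$
is a system of parameters, let $\widetilde T$ be the intersection of the images
of $T_x$ and $T_y$ in $T\otimes\operatorname{Frac}R$. Then $x$ is a
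nonzerodivisor on $\widetilde T$, and $y$ is one on
$\widetilde T/x\widetilde T$. Moreover $\widetilde T$ maps nontrivially to the
finite module $R_x\cap R_y$, so $1\notin\m\widetilde T$. The completion of
$\varinjlim\widetilde T$ is a big Cohen-Macaulay algebra receiving all the
chosen ones. In smaller dimension, take $\widetilde T$ to be $T$ modulo
torsion.
\end{disc}

\begin{note}\label{base}
Let $(A,\n)$ be one of the following rings: $\Bbbk[[x,y,z]]$, where $\Bbbk$ is a
field of characteristic zero; or $V[[y,z]]$, where $V$ is a complete discrete
valuation ring of characteristic zero with uniformizer $x=p$ and infinite
residue field. In either case $\n=(x,y,z)$, and $\pi=x^c$ with $0\leq c\leq2$.
Choose units $\lambda_1,\ldots,\lambda_{11}$ of $A$ with distinct residues, and
put $\ell_i=x+\lambda_iy+\lambda_i^2z$. Any three of the $\ell_i$ generate
$\n$.
\end{note}

\begin{thm}\label{nolargest}
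Use Notation~\ref{base}. Let $d\geq3$, $g=\pi\ell_1\cdots\ell_{11}$, and
$$R=A[[\tau_1,\ldots,\tau_{d-3}]][w]/(w^3-g).$$
Then $R$ is a complete local domain of dimension $d$, and it is normal if the
residue characteristic is not two. There are big Cohen-Macaulay $R$-algebras
$B_{ij}$, $1\leq i<j\leq11$, such that no Dietz closure contains all of the
$\natural_{B_{ij}}$. In particular, $R$ has neither a largest Dietz closure nor
a largest big Cohen-Macaulay algebra closure.
\end{thm}
\begin{proof}
Let $A'=A[[\tau_1,\ldots,\tau_{d-3}]]$. The polynomial $w^3-g$ is Eisenstein at
$\ell_1$, so $R$ is a domain. If the residue characteristic is not two, then
$g$ is squarefree. In that case, at a height one prime of $A'$, either $w^3-g$
is Eisenstein or $3g$ is a unit. So the hypersurface $R$ is regular in
codimension one, and hence normal.

For $i<j$, consider the parameter ideal
$$I_{ij}=\Big(\ell_i,\ \ell_j,\ \prod_{l\neq i,j}\ell_l\Big)
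=(\ell_i,\ell_j)+\n^9$$
of $A$. The equality holds because each remaining $\ell_l$ is a uniformizer of
$A/(\ell_i,\ell_j)$. Since $g\in\pi I_{ij}^3$, Theorem~\ref{force} gives a big
Cohen-Macaulay $R$-algebra $B_{ij}$ with $w^2\in I_{ij}B_{ij}$.

We claim that $\bigcap I_{ij}=\n^9$. Suppose that an element of the
intersection has order at most $8$. Its initial form vanishes at all
intersection points of the eleven lines in $\PP^2_{A/\n}$ defined by the
$\ell_i$. Each line contains ten of these points, so the form vanishes on all
eleven lines. This is impossible in degree at most $8$.

Now suppose that a Dietz closure contains every $\natural_{B_{ij}}$. By
Theorem~\ref{main}, it is $\natural_C$ for a big Cohen-Macaulay $R$-module $C$.
Thus $w^2C\subseteq I_{ij}C$ for all $i<j$. The module $C$ is faithfully flat
over $A'$, and hence over $A$. Therefore
$$w^2C\subseteq\bigcap(I_{ij}C)=\Big(\bigcap I_{ij}\Big)C=\n^9C.$$
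Iterating gives $g^2C=w^6C\subseteq\n^{27}C$, and so $g^2\in\n^{27}$. But $g^2$
has order $2(11+c)\leq26$.
\end{proof}

An $R$-algebra is a \textit{seed} if it maps to a big Cohen-Macaulay algebra
\cite{D1}. The next result shows that \cite[Theorem 8.4]{D1}, on tensor
products of seeds, fails outside characteristic $p$. It also shows that the
perfectoid hypothesis in \cite[Theorem 4.9]{MS} cannot be removed. That theorem
states that, over a complete local domain of mixed characteristic, any set of
integral perfectoid big Cohen-Macaulay algebras maps to a single integral
perfectoid big Cohen-Macaulay $R^+$-algebra.

\begin{cor}\label{seeds}
Let $A$ be as in Notation~\ref{base}, and let $R=A[w]/(w^3-\pi x^5yz)$. There
are big Cohen-Macaulay $R$-algebras $B$ and $S$, with $S$ regular and
module-finite, such that $B\otimes_RS$ is not a seed. The algebra $B$ maps to
no big Cohen-Macaulay $R^+$-algebra. In mixed characteristic, it maps to no
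integral perfectoid big Cohen-Macaulay $R$-algebra.
\end{cor}
\begin{proof}
Obtain $B$ from Theorem~\ref{force} with $I=(x^5,y,z)$. Embed $R$ in the regular
ring $S=A[x^{1/3},y^{1/3},z^{1/3}]$ by $w=x^{(5+c)/3}y^{1/3}z^{1/3}$. Since
$2(5+c)/3<5$, we have $w^2\notin IS$. If $B\otimes_RS$ mapped to a big
Cohen-Macaulay $R$-algebra $C$, then the completion $\widehat C$ would be
faithfully flat over $S$, and yet $w^2\in I\widehat C$. This is impossible. The
remaining claims follow from $S\subseteq R^+$ and the theorem just quoted.
\end{proof}

Following \cite{MS}, a Cohen-Macaulay local ring of dimension $d$ is
\textit{BCM-rational} if $H^d_\m(R)\to H^d_\m(B)$ is injective for every big
Cohen-Macaulay algebra $B$. Such rings are pseudo-rational
\cite[Proposition 3.7]{MS}. The converse fails in characteristic zero.

\begin{cor}
The isolated rational singularity
$$R=\mathbb{C}[[x,y,z,w]]/(w^3-x^3-y^3-z^3)$$
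is not BCM-rational.
\end{cor}
\begin{proof}
Since $w^2\notin(x,y,z)R$, the class $[w^2/xyz]\in H^3_\m(R)$ is nonzero. It
maps to zero in $H^3_\m(B)$ for the algebra $B$ given by Theorem~\ref{force}
with $I=(x,y,z)$.
\end{proof}

For modules, a largest closure can already fail to exist in dimension two, in
any characteristic.

\begin{exam}
Let $(A,\n)$ be a complete regular local ring, and let $x,y$ be part of a
minimal generating set of $\n$. Put $g=xy(x+y)(x^2+y^3)$ and
$R=A[w]/(w^3-g)$, a domain. A factorization $g=g_1g_2g_3$ makes $A^3$ a maximal
Cohen-Macaulay $R$-module, with $w\epsilon_i=g_i\epsilon_{i+1}$ on the standard
basis (indices modulo $3$). The factorizations
$$x\cdot y(x+y)\cdot(x^2+y^3)\quad\text{and}\quad y\cdot x(x+y)\cdot(x^2+y^3)$$
give modules $M$ and $M'$ with $wM\subseteq((x)+\n^2)M$ and
$wM'\subseteq((y)+\n^2)M'$. If a Dietz closure $\natural_C$, with $C$ big
Cohen-Macaulay, contained $\natural_M$ and $\natural_{M'}$, then flatness would
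give $wC\subseteq\n^2C$. Then $g\in\n^6$, which is false.
\end{exam}

\section{The Algebra Axiom and Tight Closure}

A closure operation satisfies the \textit{Algebra Axiom}
\cite[Axiom 3.1]{RG2} if $(\Sym^2P,e^2)$ is phantom whenever $(P,e)$ is
finitely generated and phantom. By Lemma~\ref{crit}(c), the closure defined by
any algebra satisfies it. So the rings of Theorem~\ref{nolargest} have no
largest Dietz closure with this property either.

In view of Theorem~\ref{main}, one might expect the Dietz closures satisfying
the Algebra Axiom to be the big Cohen-Macaulay algebra closures. This is false.

\begin{thm}\label{algax}
Let $\Bbbk$ be a field of odd characteristic $p$, and let $D$ be the completed
fourth Veronese subring of $\Bbbk[x,y,z]$. There is a Dietz closure on $D$ such
that $(\Sym^rP,e^r)$ is phantom for all $1\le r<p$ whenever $(P,e)$ is finitely
generated and phantom, but which is contained neither in tight closure nor in
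any big Cohen-Macaulay algebra closure.
\end{thm}
\begin{proof}
Use Notation~\ref{neg} with $I=\n$. There is a morphism $\rho:Y\to\PP^2_\Bbbk$
that is an isomorphism on $E$, and $\cO_Y(1)=\rho^*\cO_{\PP^2}(4)$. On $\PP^2$,
let $\cK$ be the kernel of $(x^3,y^3,z^3):\cO^3\to\cO(3)$. Induction using
$$0\to\cK^{\otimes(N+1)}\to(\cK^{\otimes N})^3\to\cK^{\otimes N}(3)\to0$$
shows that $H^0(\cK^{\otimes N}(-j))=0$ for $j\geq1$ and
$H^1(\cK^{\otimes N}(-j))=0$ for $j\geq4$. So each $\rho^*\cK^{\otimes N}$,
$N\geq0$, is negative.

We have $\cK^\vee\cong\cK(3)$, and $H^1(\cK(3))$ is the degree six part of
$\Bbbk[x,y,z]/(x^3,y^3,z^3)$, which is spanned by $x^2y^2z^2$. Pulling back the
corresponding extension gives a sequence
$$0\to\cO_Y\overset{e_0}\longrightarrow\cH_0\to\rho^*\cK\to0$$
that does not split on $E$. It does not split on $U$ either. Indeed,
$H^0(\cK(3-4j))=0$ for $j\geq1$, so the sequences $(**)$ show that
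$H^1(Y,\rho^*\cK^\vee)\to H^1(U,\rho^*\cK^\vee)$ is injective.

Given $(\cH_n,e_n)$, choose an extension
$$0\to\cH_n\otimes\cH_n\to\cH_{n+1}\to\cO_Y^{\,a}\to0$$
whose $a$ classes generate the finite $D$-module $H^1(Y,\cH_n\otimes\cH_n)$.
Put $e_{n+1}=e_n\otimes e_n$, a nowhere vanishing section, and embed $\cH_n$ in
$\cH_{n+1}$ by $h\mapsto h\otimes e_n$. This embedding is zero on $H^1$. Each
$\cH_n$ has a finite filtration with quotients of the form
$\rho^*\cK^{\otimes N}$, and so is negative. By Lemma~\ref{sections}, the union
$B$ of the finite modules $B_n=H^0(Y,\cH_n)$ is big Cohen-Macaulay. The $e_n$
define an element $e\in B$, and we have bilinear products
$B_n\times B_n\to B_{n+1}$ with $b\cdot e=b$.

We claim that a finitely generated pointed module is phantom for $\natural_B$
if and only if it has a pointed map to $(B,e)$. By Lemma~\ref{crit}(c), it is
enough to turn such a map $f$ into one with base point a given $b\in B$. Choose
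$n$ so that $B_n$ contains $b$ and the image of $f$, and use $b\cdot f$.

By the claim and the products on the $B_n$, tensor products of finitely
generated phantom modules are phantom. For $r<p$, averaging over the symmetric
group gives a pointed map $\Sym^rP\to P^{\otimes r}$. So $\Sym^rP$ is phantom
when $P$ is.

The ring $D$ is a direct summand of $\Bbbk[[x,y,z]]$, so every submodule of a
finitely generated $D$-module is tightly closed
\cite[Propositions 4.12 and 8.7]{HH1}. Every big Cohen-Macaulay algebra closure
lies in tight closure \cite[Theorem 11.1]{Ho2}. It therefore remains to see
that $\natural_B$ is not the identity operation. The module $(B_0,e)$ is
phantom. If $\natural_B$ were the identity, Lemma~\ref{crit}(a) would give
$e^\dagger=0$ in $B_0^\dagger$. Statement (B) of Discussion~\ref{dual} would
then give a pointed map $(B_0,e)\to(D,1)$. This would split $e_0$ over $U$, a
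contradiction.
\end{proof}

\begin{disc}
It is asserted in \cite[Section 4]{RG2} that a Dietz closure satisfying the
Algebra Axiom lies in a big Cohen-Macaulay algebra closure, and hence in tight
closure in characteristic $p$. Theorem~\ref{algax} shows that this fails for odd
$p$ with the axiom as stated there. The construction in that paper uses the
modules $\Sym^{2^k}P$. These are quotients of iterated symmetric squares, and a
quotient of a phantom module need not be phantom. We do not know whether a
Dietz closure whose phantom modules are stable under \emph{all} symmetric
powers must be a big Cohen-Macaulay algebra closure.
\end{disc}

\end{document}
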